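\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

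\title[Weak solutions of compressible MHD: a short proof]
{A short proof of global weak existence for the two-dimensional compressible
MHD equations with density-dependent bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35D30, 76N10, 76W05}
\keywords{Compressible magnetohydrodynamics, density-dependent viscosity,
weak solutions, effective viscous flux, relative entropy}

\begin{document}

\begin{abstract}
Li, Lu, and Shang recently proved that the resistive compressible
magnetohydrodynamic equations on the two-dimensional torus, with bulk viscosity
$\rho^\beta$ and pressure $\rho^\gamma$, have global finite-energy renormalized
weak solutions for all $\beta>1$ and $\gamma>1$. We give a short proof of their
theorem which needs no strong solutions and no derivative estimates beyond the
energy level. The approximate problem smooths the inertia and leaves the viscous
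stress and the continuity equation intact. Its effective flux is a trigonometric
polynomial, and this makes it globally solvable. Strong convergence of the
densities comes from the entropy of $\rho$ relative to
$\exp(-\rho^\beta/(2\mu\beta))$, where $\mu$ is the shear viscosity. The flux
cancels exactly from the defect of this entropy. The same proof admits initial
vacuum and requires no differentiability of the data.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

\subsection{The system and the existence problem}
On $\TT=\RR^2/\mathbb Z^2$, the density $\rho\ge0$, the velocity $u$, and the
magnetic field $H$ of a resistive barotropic fluid satisfy
\begin{equation}\label{eq:system}
\begin{aligned}
 &\partial_t\rho+\Div(\rho u)=0,\\
 &\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma
   =\mu\Delta u+\nabla\bigl((\mu+\rho^\beta)\Div u\bigr)+\Div\M(H),\\
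 &\partial_tH+\Div(H\otimes u-u\otimes H)=\nu\Delta H,\qquad \Div H=0.
\end{aligned}
\end{equation}
Here $\M(H)=H\otimes H-\frac12|H|^2I$ and
$(\Div(v\otimes w))_i=\sum_j\partial_j(v_iw_j)$. Throughout the paper
\begin{equation}\label{eq:parameters}
 \mu,\nu>0,\qquad \beta>1,\qquad\gamma>1.
\end{equation}
Li, Lu, and Shang \cite[Theorem~1.2]{LLS} constructed global weak solutions in
this range, for $u_0,H_0\in H^1$ and for $\rho_0\in W^{1,q}$, $q>2$, bounded away
from zero. Our purpose is to prove their theorem by a simpler argument. We assume
only that
\begin{equation}\label{eq:data}
 \rho_0,u_0,H_0\in\bigcap_{p<\infty}L^p(\TT),\qquad
 \rho_0\ge0,\qquad \int_{\TT}\rho_0\dd x>0,\qquad \Div H_0=0.
\end{equation}
By Sobolev embedding, this class contains theirs.

\subsection{Context and the two simplifications}
The viscosity law in \eqref{eq:system} was introduced by Va\u{\i}gant and
Kazhikhov \cite{VK}, who obtained large global strong solutions of the
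Navier--Stokes equations for $\beta>3$. Huang and Li \cite{HL} reached
$\beta>4/3$, and Mei \cite{Mei} studied classical solutions of the MHD system.
For the periodic Navier--Stokes equations, Fan, Jiang, Li, and L\"u \cite{FJLL}
have now covered every $\beta>1$, and Fan, Huang, and Lei \cite{FHL} the case
$\beta=1$. These two papers have no magnetic field. They proceed through a
pointwise density bound and estimates of the acceleration.

The proof in \cite{LLS} has three main parts. First, all finite moments of the
density are bounded by the method of \cite{VK}. Second, approximate solutions are
obtained by proving global strong solvability for the viscosity
$\rho^\beta+\delta\rho^2$. This is the longest part. It involves a local $H^2$
theory, a logarithmic energy inequality, a pointwise commutator bound,
acceleration estimates, and a Beale--Kato--Majda argument. Third, density
oscillations are excluded by Young measures, a covariance inequality, and a
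logarithmic substitute for Gronwall's lemma. We keep the first part, in an
integrated form, and replace the other two.

\smallskip\noindent\emph{The approximation.}
Set
\begin{equation}\label{eq:notation}
\begin{gathered}
 P(r)=r^\gamma,\qquad a(r)=2\mu+r^\beta,\qquad
 \Lambda(r)=2\mu\log r+r^\beta/\beta,\\
 d=\Div u,\qquad \omega=\Curl u,\qquad F=a(\rho)d-P(\rho).
\end{gathered}
\end{equation}
The viscous and pressure forces add up to $\nabla F+\mu\nabla^\perp\omega$. We
leave them unchanged and apply a Fej\'er mean to the inertial and magnetic
forces. The effective flux $F$ is then a trigonometric polynomial, so its maximum
is controlled by its $L^1$ norm. Since $\Lambda(\rho)$ changes at the rate $-F-P$
along particle paths, two-sided bounds for the approximate density follow at
once. The moment estimate survives because the continuity equation is exact.

This scheme has several relatives. Karlsen and Karper \cite{KK} designed mixed
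finite elements for compressible Stokes flow around the effective flux, and Szlenk
\cite{Sz} solved a compressible Stokes system along trajectories. Chaudhuri,
Mucha, and Pokorn\'y \cite{CMP} give another construction without density
diffusion.

\smallskip\noindent\emph{The compactness mechanism.}
For constant viscosity, Lions \cite{Lions2} compares the weak limit of
$\rho\log\rho$ with the entropy of the limit density; see also \cite{FNP}. For
variable viscosity this comparison leaves a term containing $F$, which has no
sign and is not known to be bounded. We use instead
\begin{equation}\label{eq:e}
 \rho\log\frac{\rho}{e(\rho)},\qquad
 e(r)=\exp\Bigl(-\frac{r^\beta}{2\mu\beta}\Bigr).
\end{equation}
The function $(r,z)\mapsto r\log(r/z)$ is jointly convex, and
\[
 \partial_te(\rho)+\Div(e(\rho)u)=e(\rho)\,\frac{F+P}{2\mu}.
\]
When the weak limit of \eqref{eq:e} is compared with the relative entropy of the
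weak limits of $\rho$ and $e(\rho)$, the two flux terms cancel. The remaining
pressure terms have a favorable sign for every $\gamma$. We know of no earlier
use of this functional. The weak continuity of the flux that we need goes back to
\cite{Lions2} and was established for the present viscosity in \cite{LLS}; we
prove it for our scheme by an elementary frequency splitting. Joint
renormalization of two transported quantities is used in \cite{LLS}, and earlier
for two-fluid models in \cite{VWY}.

\subsection{Definition and statement}
Let $\mathcal K(r,m)=\sup_{v\in\RR^2}(m\cdot v-r|v|^2/2)$ for $r\ge0$ and
$m\in\RR^2$. This convex lower semicontinuous function equals $|m|^2/(2r)$ if
$r>0$. For $r=0$ it is zero at $m=0$ and infinite elsewhere. The energy and its
dissipation rate are
\begin{equation}\label{eq:E}
\begin{aligned}
 E(t)&=\int_{\TT}\Bigl[\mathcal K(\rho,m)+\frac{\rho^\gamma}{\gamma-1}
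        +\frac{|H|^2}2\Bigr](t)\dd x,\\
 \mathfrak d(t)&=\int_{\TT}\bigl[\mu|\nabla u|^2+(\mu+\rho^\beta)d^2
        +\nu|\nabla H|^2\bigr](t)\dd x,
\end{aligned}
\end{equation}
where $m$ is the momentum. The solution class is that of \cite{LLS}.

\begin{definition}\label{def:weak}
A triple $(\rho,u,H)$ with $\rho\ge0$, $\Div H=0$, and $m=\rho u$ is a
\emph{global finite-energy renormalized weak solution} if the following hold.

(i) For all $T<\infty$, $1\le p<\infty$, and $1<r<2$,
\begin{equation}\label{eq:regularity}
\begin{gathered}
 \rho\in C([0,T];L^p),\qquad m\in C_{\rm weak}([0,T];L^r),\qquad
 H\in C([0,T];L^2)\cap L^\infty(0,T;L^p),\\
 u,H\in L^2(0,T;H^1),\qquad \sqrt\rho\,u\in L^\infty(0,T;L^2),\qquad
 \rho^{\beta/2}d\in L^2(0,T;L^2),
\end{gathered}
\end{equation}
and $(\rho,m,H)(0)=(\rho_0,\rho_0u_0,H_0)$.

(ii) The equations \eqref{eq:system} hold against test functions in
$C_c^\infty([0,\infty)\times\TT)$, with these initial values. In the same sense,
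with initial value $b(\rho_0)$,
\begin{equation}\label{eq:renormalized}
 \partial_tb(\rho)+\Div(b(\rho)u)=(b(\rho)-\rho b'(\rho))d
\end{equation}
for each $b\in C^1([0,\infty))$ whose derivative has compact support.

(iii) $E(t)+\int_0^t\mathfrak d\le E(0)$ for every $t\ge0$.
\end{definition}

\begin{theorem}\label{thm:main}
Under \eqref{eq:parameters} and \eqref{eq:data}, the system \eqref{eq:system} has
a global finite-energy renormalized weak solution. For this solution there is a
set $S\subset(0,\infty)$ of full measure such that
\begin{equation}\label{eq:energy-start}
 E(t)+\int_s^t\mathfrak d(\sigma)\dd\sigma\le E(s)
 \qquad\text{for all }s\in S\cup\{0\}\text{ and }t\ge s.
\end{equation}
Furthermore, with $m/\sqrt\rho=0$ where $\rho=0$,
\begin{equation}\label{eq:trace}
 E(t)\to E(0),\qquad
 \frac{m(t)}{\sqrt{\rho(t)}}\to\sqrt{\rho_0}\,u_0\quad\text{in }L^2(\TT)
 \qquad\text{as }t\downarrow0.
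\end{equation}
\end{theorem}

\subsection{Organization}
Section~\ref{sec:prelim} contains four general lemmas. The approximate problem is
introduced and estimated in Section~\ref{sec:uniform}, and solved in
Section~\ref{sec:fixed}. Strong convergence of the densities is the subject of
Section~\ref{sec:compact}. Section~\ref{sec:limit} completes the proof, and
Section~\ref{sec:scope} comments on its reach.

\section{Preliminaries}\label{sec:prelim}

We write $Q_T=(0,T)\times\TT$, $L^aL^b=L^a(0,T;L^b(\TT))$,
$\norm f_p=\norm f_{L^p(\TT)}$, and $\avg f=\int f$. An integral with no domain
is over $\TT$. Also $\nabla^\perp=(-\partial_2,\partial_1)$ and
$\Curl u=\partial_1u_2-\partial_2u_1$, so that
$\Delta u=\nabla d+\nabla^\perp\omega$. The operator $\Delta^{-1}$ annihilates
constants. We freely use Sobolev embeddings, the $L^p$ and H\"older estimates for
$\partial_i\partial_j\Delta^{-1}$, and the weak lower semicontinuity of integrals
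of convex lower semicontinuous functions that are bounded below.

Let $J_n$ be the Fej\'er mean, that is, the Fourier multiplier with symbol
\[
 \chi_n(k)=(1-|k_1|/n)_+(1-|k_2|/n)_+ .
\]
Its kernel is even, has integral one, and is positive almost everywhere. Thus
$J_n$ is self-adjoint and contracts every $L^p$, and $J_nf\to f$ in $L^p$ for
$p<\infty$. For smooth $f$, all derivatives converge uniformly. The range $V_n$
of $J_n$ consists of the real trigonometric polynomials with frequencies
$|k_1|,|k_2|<n$, and $J_n$ is invertible on $V_n$. The operators
\[
 \cR^n_{ij}=J_n\partial_i\partial_j\Delta^{-1}
\]
are bounded on $L^p$, $1<p<\infty$, uniformly in $n$. We write
$[v,\cR]f=v\cR f-\cR(vf)$.

\begin{lemma}[Compactness in time]\label{lem:time}
Let $1<p<\infty$ and $\sup_{n,t\le T}\norm{f_n(t)}_p<\infty$. Suppose that each
Fourier coefficient of $f_n$ is bounded in $H^1(0,T)$ for large $n$. Then a
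subsequence converges in $C([0,T];H^{-1})$, and weakly in $L^p$ at every time, to
some $f\in C_{\rm weak}([0,T];L^p)$.

Whenever $f_n\to f$ in $C([0,T];H^{-1})$ and $v_n\weakto v$ in $L^2H^1$, one has
$\int_{Q_T}\psi f_nv_n\to\int_{Q_T}\psi fv$ for smooth $\psi$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, every Fourier coefficient converges uniformly
along a diagonal subsequence. The Fourier tails are uniformly small in $H^{-1}$,
because $L^p$ is compactly embedded in $H^{-1}$. The last assertion is the
duality between $L^2H^{-1}$ and $L^2H^1$.
\end{proof}

\begin{lemma}[A commutator bound]\label{lem:comm}
There is a constant $C$ such that, for all $n$ and all $L\ge1$,
\[
 \Bigl|\int g\,[v,\cR^n_{ij}]f\Bigr|
 \le C\norm{\nabla v}_2\norm f_4
      \bigl(L\norm g_{H^{-1}}+L^{-1/2}\norm g_2\bigr).
\]
\end{lemma}

\begin{proof}
The symbol $\sigma(k)=\chi_n(k)k_ik_j/|k|^2$, with $\sigma(0)=0$, satisfies
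$|\sigma|\le1$. It is locally Lipschitz on $\RR^2\setminus\{0\}$, and
$|\nabla\sigma(k)|\le C/|k|$, since $|\nabla\chi_n|\le\sqrt2/n$ and $\chi_n(k)=0$
for $|k|\ge\sqrt2\,n$. Treating $|h|\le|k|/2$ and $|h|>|k|/2$ separately, we find
\[
 |\sigma(k-h)-\sigma(k)|\le\frac{C|h|}{1+|k|}\qquad(k,h\in\mathbb Z^2).
\]
By Plancherel's theorem,
$\norm{[\exp(2\pi\mathrm i\,h\cdot x),\cR^n_{ij}]f}_{H^1}\le C|h|\norm f_2$.
If $v^L$ is the part of $v$ with frequencies $|h|\le L$, then
\[
 \norm{[v^L,\cR^n_{ij}]f}_{H^1}\le C\norm f_2\sum_{|h|\le L}|h||\widehat v(h)|
 \le CL\norm{\nabla v}_2\norm f_2 .
\]
For the remainder, $H^{1/2}\subset L^4$ gives
\[
 \norm{[v-v^L,\cR^n_{ij}]f}_2\le C\norm{v-v^L}_4\norm f_4
 \le CL^{-1/2}\norm{\nabla v}_2\norm f_4 .\qedhere
\]
\end{proof}

\begin{lemma}[Renormalization \cite{DL}]\label{lem:renorm}
Let $u\in L^2H^1$, and let $z$ belong to $C_{\rm weak}([0,T];L^p)$ for all finite
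$p$, with values in a closed convex set $\mathcal O\subset\RR^N$. Assume that
$\partial_tz+\Div(z\otimes u)=f\in L^1L^{3/2}$. Let $\Theta\in C^1(\mathcal O)$
have a gradient of polynomial growth. Then, for smooth $\phi$ and every $t\le T$,
\[
 \Bigl[\int\Theta(z)\phi\Bigr]_0^t
 =\int_{Q_t}\Theta(z)(\phi_t+u\cdot\nabla\phi)
  +\int_{Q_t}\bigl[\nabla\Theta(z)\cdot f
      +(\Theta(z)-z\cdot\nabla\Theta(z))\Div u\bigr]\phi .
\]
Moreover, $z\in C([0,T];L^p)$ for all finite $p$.
\end{lemma}

\begin{proof}
Let $z_\ell$ be a spatial mollification by a nonnegative kernel. Since
$u\in L^2H^1$ and $z\in L^2L^6$, the commutator lemma
\cite[Lemma~2.3]{Lions1} states that
$c_\ell=\Div(z_\ell\otimes u)-(\Div(z\otimes u))_\ell\to0$ in $L^1L^{3/2}$. The
chain rule gives the identity for $z_\ell$, with $f_\ell+c_\ell$ in place of $f$.
At every time $z_\ell(t)\to z(t)$ in every finite $L^p$, with bounds uniform in
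$t$. We may therefore let $\ell\to0$ by dominated convergence. The case
$\Theta=|z|^2$, $\phi=1$ shows that $\norm{z(t)}_2$ is continuous. Hence
$z\in C([0,T];L^2)$, and interpolation gives the other exponents.
\end{proof}

\begin{lemma}[Yudovich flows]\label{lem:flow}
Let $\tau\le1$, and let $u$ be continuous on $[0,\tau]\times\TT$ with
$|u|+|\Div u|+|\Curl u|\le K$. Then $u$ has a unique flow of homeomorphisms
$X_t$. The maps $X_t(x)$ and $X_t^{-1}(x)$ are H\"older continuous in $(t,x)$,
with exponent and norm depending only on $K$. If fields with the same bound $K$
converge uniformly, so do their flows and inverse flows.
\end{lemma}

This is classical. The representation
$u=\avg u+\nabla\Delta^{-1}d+\nabla^\perp\Delta^{-1}\omega$ shows that $u$ is
log-Lipschitz, and Osgood's lemma applies; see \cite[Section~8.2]{MB}. The last
assertion follows from uniqueness and the Arzel\`a--Ascoli theorem.

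\section{Uniform estimates for the smoothed-inertia approximation}
\label{sec:uniform}

In this section and the next, $n$ is fixed and is omitted from the notation. With
$d,\omega,F$ as in \eqref{eq:notation} and $D_t=\partial_t+u\cdot\nabla$, the
approximate problem is
\begin{subequations}\label{eq:approx}
\begin{align}
 &D_t\rho=-\rho d,\qquad w=Ju,\label{eq:a1}\\
 &J\bigl[\rho D_tw-\Div\M(H)\bigr]=\nabla F+\mu\nabla^\perp\omega,\label{eq:a2}\\
 &\partial_tH+\Div(H\otimes w-w\otimes H)=\nu\Delta H,\qquad\Div H=0.\label{eq:a3}
\end{align}
\end{subequations}
Replacing $J$ by the identity gives \eqref{eq:system}. The initial condition is
\begin{equation}\label{eq:approx-data}
 (\rho,w,H)(0)=(J\rho_0,Ju_0,JH_0).
\end{equation}
These data are smooth, $J\rho_0$ is strictly positive, and their $L^p$ norms are
bounded independently of $n$.

We call a solution of \eqref{eq:approx} on $[0,\tau]$ \emph{regular} if $\rho$ is
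positive and H\"older continuous, and
\[
 u\in C([0,\tau];C^1),\qquad w\in C^1([0,\tau];V^2),\qquad
 H\in C^1([0,\tau];C^\infty).
\]
The derivative $D_t\rho$ is taken along the flow $X_t$ of $u$. Liouville's
formula gives $\rho(t,X_t)\det\nabla X_t=\rho(0)$, that is,
\begin{equation}\label{eq:transport}
 \int\rho(t)g\dd x=\int\rho(0)\,g\circ X_t\dd x .
\end{equation}
Consequently $\ddt\int\rho g=\int\rho D_tg$ whenever $g$ and $D_tg$ are
continuous. Taking $g=\phi\,b(\rho)/\rho$ proves \eqref{eq:renormalized} for every
$b\in C^1((0,\infty))$. Taking $g=\varphi\cdot w$ gives, in distributions,
\begin{equation}\label{eq:conservative}
 \rho D_tw=\partial_tm+\Div(m\otimes u),\qquad m:=\rho w .
\end{equation}
We define $E$ and $\mathfrak d$ by \eqref{eq:E} with this $m$. Finally,
$r\Lambda'(r)=a(r)$ implies
\begin{equation}\label{eq:Lambda}
 D_t\Lambda(\rho)=-F-P(\rho).
\end{equation}

The divergence of \eqref{eq:a2} shows that $F(t)\in V$. To obtain a formula for
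$F$, put $\xi=\Delta^{-1}\Div Jm$ and apply $\Delta^{-1}\Div$ to \eqref{eq:a2}.
With summation over $i,j$,
\begin{equation}\label{eq:xi}
 \partial_t\xi+\cR_{ij}\bigl(m_iu_j-\M_{ij}(H)\bigr)=F-\avg F .
\end{equation}
Since $\partial_j\xi=\cR_{ij}m_i$, this can be written as
\begin{equation}\label{eq:flux}
 F=D_t\xi+G,\qquad G=\avg F-[u_j,\cR_{ij}]m_i-\cR_{ij}\M_{ij}(H).
\end{equation}

\begin{proposition}\label{prop:uniform}
A regular solution of \eqref{eq:approx}--\eqref{eq:approx-data} on $[0,\tau]$,
$\tau\le T$, satisfies
\begin{equation}\label{eq:energy}
 E(t)+\int_s^t\mathfrak d=E(s)\qquad(0\le s\le t\le\tau),
\end{equation}
and, for each finite $p$,
\begin{equation}\label{eq:uniform}
 \sup_{t\le\tau}\bigl(E+\norm\rho_p+\norm H_p\bigr)
 +\int_0^\tau\bigl(\mathfrak d+\norm u_{H^1}^2+\norm F_1\bigr)\dd t\le C .
\end{equation}
The constant depends on $p$, $T$, the parameters \eqref{eq:parameters}, and the
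data \eqref{eq:data}, but not on $n$ or $\tau$.
\end{proposition}

\begin{proof}
\textit{Energy.} Multiply \eqref{eq:a2} by $u$ and \eqref{eq:a3} by $H$. Because
$J$ is self-adjoint, this gives
\begin{align*}
 \ddt\int\tfrac12\rho|w|^2+\int\bigl(a(\rho)d^2+\mu\omega^2\bigr)
   &=\int P(\rho)d-\int\M(H):\nabla w,\\
 \ddt\int\tfrac12|H|^2+\nu\int|\nabla H|^2&=\int\M(H):\nabla w .
\end{align*}
Now $\int P(\rho)d=-\ddt\int\rho^\gamma/(\gamma-1)$ by \eqref{eq:renormalized},
and $\norm{\nabla u}_2^2=\norm d_2^2+\norm\omega_2^2$. This proves
\eqref{eq:energy}. The mass $M=\int\rho_0>0$ is conserved and $\avg u=\avg w$, so
\[
 M|\avg u|\le\Bigl|\int\rho w\Bigr|
   +\norm\rho_\gamma\norm{w-\avg w}_{\gamma/(\gamma-1)}
 \le C(1+\norm{\nabla u}_2).
\]
Hence $\norm w_{H^1}^2\le\norm u_{H^1}^2\le C(1+\mathfrak d)$.

\smallskip\noindent\textit{Magnetic moments.} We argue as in \cite{LLS}. For
$p\ge4$, multiply \eqref{eq:a3} by $|H|^{p-2}H$ and set $Z=|H|^{p/2}$. Then
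\[
 \ddt\norm Z_2^2+c\norm{\nabla Z}_2^2\le C\norm{\nabla w}_2\norm Z_4^2
 \le C\norm{\nabla w}_2\norm Z_2\bigl(\norm Z_2+\norm{\nabla Z}_2\bigr).
\]
Thus $\ddt\norm Z_2^2\le C(1+\mathfrak d)\norm Z_2^2$, and Gronwall's lemma bounds
$\norm H_p$.

\smallskip\noindent\textit{Density moments.} This is the estimate of \cite{VK},
integrated along trajectories. Fix $k\ge2$ and put
\[
 p=k\beta+1,\qquad s=p/\beta\in(1,p),\qquad
 Y=1+\sup_{t\le\tau}\norm{\rho(t)}_p<\infty .
\]
By \eqref{eq:Lambda} and \eqref{eq:flux}, $D_t(\Lambda(\rho)+\xi)\le-G$. Since
$r^\beta/\beta\le1+\Lambda(r)_+$, it follows that
\begin{equation}\label{eq:along}
 \frac{\rho(t,X_t)^\beta}{\beta}\le1+\Lambda(\rho(0))_++|\xi(0)|+|\xi(t,X_t)|
      +\int_0^t|G(\sigma,X_\sigma)|\dd\sigma .
\end{equation}
Take the norm in $L^k(\rho(0)\dd x)$. By \eqref{eq:transport}, the left side has
norm $\beta^{-1}\norm{\rho(t)}_p^{\beta+1/k}$. As $kp/(p-1)=s$, H\"older's
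inequality gives
\[
 \norm{g\circ X_t}_{L^k(\rho(0)\dd x)}=\Bigl(\int\rho(t)|g|^k\Bigr)^{1/k}
 \le Y^{1/k}\norm g_s .
\]
Minkowski's inequality therefore turns \eqref{eq:along} into
\begin{equation}\label{eq:Y}
 Y^{\beta+1/k}\le CY^{1/k}
   \Bigl(1+\sup_{t\le\tau}\norm\xi_s+\int_0^\tau\norm G_s\dd t\Bigr).
\end{equation}
The embedding $W^{1,2p/(p+1)}\subset L^{2p}$ and the energy bound give
\[
 \norm\xi_s\le C\norm m_{2p/(p+1)}
 \le C\norm{\sqrt\rho}_{2p}\norm{\sqrt\rho\,w}_2\le CY^{1/2}.
\]
Since $s<p$, there is a finite $q$ with $1/s=1/p+2/q$. Estimating the two terms
of the commutator separately,
\[
 \norm{[u_j,\cR_{ij}]m_i}_s\le C\norm u_q\norm\rho_p\norm w_q
 \le CY(1+\mathfrak d).
\]
The other terms of $G$ satisfy $\norm{\cR_{ij}\M_{ij}(H)}_s\le C$ and
\[
 |\avg F|\le\norm F_1
 \le\norm{a(\rho)}_1^{1/2}\norm{a(\rho)^{1/2}d}_2+\norm\rho_\gamma^\gamma
 \le CY^{\beta/2}(1+\mathfrak d).
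\]
So \eqref{eq:Y} yields $Y^\beta\le C(Y+Y^{\beta/2})$. As $\beta>1$, we conclude
that $Y\le C$. This also bounds $\int_0^\tau\norm F_1\dd t$. Since $k$ was
arbitrary, \eqref{eq:uniform} follows.
\end{proof}

\section{Global solvability of the approximate problem}\label{sec:fixed}

Constants in this section may depend on $n$.

\subsection{Recovering the velocity}
Let $\Pi$ be the $L^2$ projection onto $V$, and let $J^{-1}$ be the inverse of
$J$ on $V$. Suppose that a positive $\rho\in C(\TT)$, a field $w\in V^2$, and
$H\in L^2$ are given. The operator $F\mapsto\Pi(F/a(\rho))$ is positive definite
on $V$. Hence there is exactly one $F\in V$ for which
\begin{equation}\label{eq:recover}
 d:=\frac{F+P(\rho)}{a(\rho)}\qquad\text{satisfies}\qquad\Pi d=J^{-1}\Div w .
\end{equation}
Set
\begin{equation}\label{eq:recover-u}
 u=J^{-1}w+\nabla\Delta^{-1}(d-\Pi d).
\end{equation}
Then $Ju=w$, $\Div u=d$, and $\omega=\Curl u=J^{-1}\Curl w\in V$. The operator
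$v\mapsto\Pi(\rho v)$ is also positive definite on $V^2$. So there is exactly one
$\mathcal N=\mathcal N(\rho,w,H)\in V^2$ with
\[
 J(\rho\mathcal N)=\nabla F+\mu\nabla^\perp\omega
      +J\bigl[\Div\M(H)-\rho u\cdot\nabla w\bigr].
\]
With these definitions, \eqref{eq:a2} becomes $\partial_tw=\mathcal N(\rho,w,H)$.

The functions $F,d,\omega,u,\mathcal N$ depend continuously, in the uniform norm,
on $(\rho,w,H)\in C(\TT)\times V^2\times L^2$. They stay bounded when $\rho$,
$1/\rho$, $\norm w_2$, and $\norm H_2$ do. For $u$, this uses the integrability of
the kernel of $\nabla\Delta^{-1}$.

\subsection{Local construction}

\begin{lemma}\label{lem:local}
For each $K\ge1$ there is $\tau=\tau(n,K)\in(0,1]$ with the following property.
Let $\rho_*$ be H\"older continuous, let $w_*\in V^2$, and let $H_*$ be smooth and
divergence free, with
\begin{equation}\label{eq:K}
 1/K\le\rho_*\le K,\qquad\norm{w_*}_2+\norm{H_*}_2\le K .
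\end{equation}
Then \eqref{eq:approx} has a regular solution on $[0,\tau]$ with
$(\rho,w,H)(0)=(\rho_*,w_*,H_*)$.
\end{lemma}

\begin{proof}
Consider the closed convex set
\[
 \mathcal C=\bigl\{(\rho,w)\in C([0,\tau]\times\TT)\times C([0,\tau];V^2):
   1/(2K)\le\rho\le2K,\ \norm{w(t)}_2\le2K\bigr\}.
\]
For $(\rho,w)\in\mathcal C$, equation \eqref{eq:a3} is linear and parabolic, with
coefficients that are continuous in time and smooth in space. It has a unique
solution $H\in C^1([0,\tau];C^\infty)$ with $H(0)=H_*$. This solution is
divergence free, since $H\otimes w-w\otimes H$ is antisymmetric. The $L^2$ energy
estimate shows that $\norm H_2\le C(n,K)$, and that $H$ depends continuously on
$w$ in $C([0,\tau];L^2)$.

Define $F$ and $u$ by \eqref{eq:recover}--\eqref{eq:recover-u}, and let $X_t$ be
the flow of $u$ from Lemma~\ref{lem:flow}. For each $x$, solve the scalar equation
\begin{equation}\label{eq:ode}
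 \partial_tr=-r\,\frac{F(t,X_t(x))+P(r)}{a(r)},\qquad r(0,x)=\rho_*(x),
\end{equation}
and put
\[
 \widetilde\rho(t,x)=r(t,X_t^{-1}(x)),\qquad
 \widetilde w(t)=w_*+\int_0^t\mathcal N(\rho,w,H)\dd\sigma .
\]
The quantities $F$, $\nabla F$, and $\mathcal N$ are bounded by $C(n,K)$. Hence
$(\widetilde\rho,\widetilde w)\in\mathcal C$ if $\tau=\tau(n,K)$ is small, and
both $r$ and $\widetilde w$ are uniformly Lipschitz in time. Gronwall's lemma for
\eqref{eq:ode} gives
\[
 |r(t,x)-r(t,y)|\le C\Bigl(|\rho_*(x)-\rho_*(y)|
     +\sup_{\sigma\le\tau}|X_\sigma(x)-X_\sigma(y)|\Bigr).
\]
By Lemma~\ref{lem:flow}, the functions $\widetilde\rho$ lie in a fixed ball of
some H\"older space on $[0,\tau]\times\TT$. The map
$(\rho,w)\mapsto(\widetilde\rho,\widetilde w)$ thus has relatively compact range.
It is continuous, because uniform convergence of $(\rho,w)$ passes in turn to
$F$, $u$, $X^{\pm1}$, $r$, and $\mathcal N$. Schauder's theorem provides a fixed
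point.

At the fixed point, $w\in C^1([0,\tau];V^2)$ solves \eqref{eq:a2}, and
\eqref{eq:ode} says that $D_t\rho=-\rho d$. As $\rho$ is H\"older continuous,
\eqref{eq:recover} gives $d\in C([0,\tau];C^\alpha)$ for some $\alpha\in(0,1)$.
Then $u\in C([0,\tau];C^{1,\alpha})$ by \eqref{eq:recover-u}.
\end{proof}

\subsection{Continuation}

\begin{proposition}\label{prop:global}
For every $n$, the problem \eqref{eq:approx}--\eqref{eq:approx-data} has a
solution that is regular on every bounded time interval.
\end{proposition}

\begin{proof}
Consider a regular solution on $[0,\tau]$ with $\tau\le T$. Since $V$ is finite
dimensional, \eqref{eq:uniform} gives
\[
 \int_0^\tau\norm F_\infty\dd t\le C(n)\int_0^\tau\norm F_1\dd t\le C(n,T).
\]
Integrating \eqref{eq:Lambda} and using $P\ge0$, we bound $\Lambda(\rho)$, and
hence $\rho$, from above. Now $P(\rho)$ is bounded, and \eqref{eq:Lambda} bounds
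$\Lambda(\rho)$ from below. As $\Lambda(r)\to-\infty$ for $r\downarrow0$, this
bounds $1/\rho$. The energy then controls $\norm w_2+\norm H_2$.

So $(\rho,w,H)(\tau)$ satisfies \eqref{eq:K} with $K=K(n,T)$, and
Lemma~\ref{lem:local} prolongs the solution by a fixed length of time. The pieces
join to a regular solution, because $u$ and $\partial_tw$ are determined by
$(\rho,w,H)$. Finitely many steps reach $T$. Doing this successively for
$T=1,2,\dots$ proves the proposition.
\end{proof}

\section{Effective flux and density compactness}\label{sec:compact}

We restore the index $n$, write $P_n=P(\rho_n)$, and fix $T$. Subsequences are
not relabeled. A bar denotes a weak limit; for instance,
$\rho_nP_n\weakto\ov{\rho P}$.

\subsection{Weak limits}
Proposition~\ref{prop:uniform} and H\"older's inequality give the following
uniform bounds, for all $p<\infty$ and $r<2$:
\begin{equation}\label{eq:bounds}
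\begin{aligned}
 \rho_n,\,H_n&\ \text{ in }L^\infty L^p,&\qquad
 u_n,\,w_n,\,H_n&\ \text{ in }L^2H^1,\\
 m_n,\,\nabla\xi_n&\ \text{ in }L^\infty L^r\cap L^2L^p,&\qquad
 F_n,\ m_n\otimes u_n&\ \text{ in }L^2L^r .
\end{aligned}
\end{equation}
Here we factor $m_n=\rho_n^{1/2}\cdot\rho_n^{1/2}w_n$ and
$a(\rho_n)d_n=a(\rho_n)^{1/2}\cdot a(\rho_n)^{1/2}d_n$. Let $u_n\weakto u$ in
$L^2H^1$. Since $w_n=J_nu_n$, also $w_n\weakto u$.

By the equations, Lemma~\ref{lem:time} applies to $\rho_n$, $H_n$, and $m_n$. For
$m_n$ we use \eqref{eq:a2}, \eqref{eq:conservative}, and $\chi_n(k)\ge1/4$ for
$n\ge2|k|$. Therefore
\begin{equation}\label{eq:limits}
 (\rho_n,m_n,H_n)\to(\rho,m,H)\quad
 \text{in }C([0,T];H^{-1})\text{ and weakly at every time},
\end{equation}
with $(\rho,m,H)(0)=(\rho_0,\rho_0u_0,H_0)$. The product rule in that lemma gives
\begin{equation}\label{eq:products}
 m=\rho u,\qquad \partial_t\rho+\Div(\rho u)=0,\qquad
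 m_n\otimes u_n\weakto m\otimes u\quad\text{in }L^2L^{3/2}.
\end{equation}
Interpolation between \eqref{eq:limits} and \eqref{eq:bounds} shows that
$H_n\to H$ in $L^2(Q_T)$, and then in every finite $L^p(Q_T)$. Next,
\eqref{eq:limits} implies $\xi_n\to\xi:=\Delta^{-1}\Div m$ in $C([0,T];L^2)$. As
$\xi_n$ is bounded in $L^\infty W^{1,3/2}\subset L^\infty L^6$, it converges in
$L^2L^3$ as well. By \eqref{eq:xi}, $\partial_t\xi_n$ is bounded in $L^2L^{3/2}$.
So is $u_n\cdot\nabla\xi_n$, and the product rule gives
\begin{equation}\label{eq:Dxi}
 \partial_t\xi_n+u_n\cdot\nabla\xi_n\weakto\partial_t\xi+u\cdot\nabla\xi
 \quad\text{in }L^2L^{3/2}.
\end{equation}

Now let $b\in C^1([0,\infty))$ have a bounded derivative, and put
$b_n=b(\rho_n)$. In the equation
\begin{equation}\label{eq:bn}
 \partial_tb_n+\Div(b_nu_n)=K_n:=(b_n-\rho_nb'(\rho_n))d_n ,
\end{equation}
both $b_nu_n$ and $K_n$ are bounded in $L^2L^{3/2}$. By Lemma~\ref{lem:time},
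$b_n\to\ov b$ in $C([0,T];H^{-1})$ and weakly at every time,
$b_nu_n\weakto\ov b\,u$, and
\begin{equation}\label{eq:bbar}
 \partial_t\ov b+\Div(\ov b\,u)=\ov K,\qquad \ov b(0)=b(\rho_0).
\end{equation}

\subsection{Weak continuity of the flux}

\begin{lemma}\label{lem:flux}
For such $b$, one has $b_nF_n\weakto\ov b\,\ov F$ in $L^2L^{3/2}$.
\end{lemma}

\begin{proof}
The sequence is bounded in this space by \eqref{eq:bounds}. It therefore suffices
to show that $\int_{Q_T}g_nF_n\to0$, where $g_n=\psi(b_n-\ov b)$ and
$\psi\in C_c^\infty(Q_T)$. Note that $g_n$ is bounded in $L^\infty L^2$ and tends
to zero in $C([0,T];H^{-1})$. We treat the terms of \eqref{eq:flux} in turn.

The term $\avg{F_n}$ is bounded in $L^2H^1$, and $\cR^n_{ij}\M_{ij}(H_n)$
converges strongly in $L^2(Q_T)$. So neither contributes to the limit. By
Lemma~\ref{lem:comm} and the bound for $m_n$ in $L^2L^4$,
\[
 \limsup_{n\to\infty}\Bigl|\int_{Q_T}g_n\,[u_{n,j},\cR^n_{ij}]m_{n,i}\Bigr|
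 \le CL^{-1/2}\qquad\text{for every }L\ge1 .
\]
Thus $\int_{Q_T}g_nG_n\to0$.

For the material derivative, test \eqref{eq:bn} with $\psi\xi_n$ and use the
convergence of $\xi_n$ in $L^2L^3$:
\begin{align*}
 \int_{Q_T}\psi b_n(\partial_t\xi_n+u_n\cdot\nabla\xi_n)
 &=-\int_{Q_T}\xi_n\bigl(b_n\psi_t+b_nu_n\cdot\nabla\psi+\psi K_n\bigr)\\
 &\to-\int_{Q_T}\xi\bigl(\ov b\,\psi_t+\ov b\,u\cdot\nabla\psi+\psi\ov K\bigr)
 =\int_{Q_T}\psi\,\ov b\,(\partial_t\xi+u\cdot\nabla\xi).
\end{align*}
The last equality is \eqref{eq:bbar} tested with $\psi\xi$. This test is
justified by mollification, since $\xi,\ov b,\ov b\,u\in L^2L^3$ and
$\partial_t\xi,\nabla\xi,\ov K\in L^2L^{3/2}$. By \eqref{eq:Dxi}, the same limit
results if $b_n$ is replaced by $\ov b$ on the left. Hence
$\int_{Q_T}g_n(\partial_t\xi_n+u_n\cdot\nabla\xi_n)\to0$.
\end{proof}

\subsection{The relative entropy and strong convergence}

\begin{proposition}\label{prop:strong}
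The densities $\rho_n$ converge to $\rho$ in $L^p(Q_T)$ for every finite $p$.
\end{proposition}

\begin{proof}
For $r,z\ge0$ let
\[
 \Theta(r,z)=\sup_{\lambda>0}\,(r\log\lambda+r-\lambda z).
\]
This function is convex and lower semicontinuous, and $\Theta\ge r-z$. It equals
$r\log(r/z)$ when $r,z>0$, vanishes when $r=0$, and is infinite when $r>0=z$. The
function $e$ from \eqref{eq:e} takes values in $(0,1]$, has a bounded derivative,
and satisfies
\begin{equation}\label{eq:e-identities}
 2\mu\,\Theta(r,e(r))=r\Lambda(r),\qquad 2\mu\,(e(r)-re'(r))=e(r)a(r).
\end{equation}
Put $e_n=e(\rho_n)$ and $I_0=\int\rho_0\Lambda(\rho_0)$, where $r\Lambda(r)=0$ at
$r=0$. We bound $\int\Theta(\rho,\ov e)$ from above and from below.

\smallskip\noindent\textit{Upper bound.}
By \eqref{eq:Lambda} and \eqref{eq:e-identities},
\[
 2\mu\int\Theta(\rho_n,e_n)(t)
 =\int\rho_n(0)\Lambda(\rho_n(0))-\int_{Q_t}\rho_n(F_n+P_n).
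\]
Use weak lower semicontinuity on the left, and Lemma~\ref{lem:flux} with $b(r)=r$
on the right. For every $t\le T$ we obtain
\begin{equation}\label{eq:upper}
 2\mu\int\Theta(\rho,\ov e)(t)\le I_0-\int_{Q_t}\bigl(\rho\ov F+\ov{\rho P}\bigr).
\end{equation}
In particular, the left side is finite. So $\ov e>0$ almost everywhere on
$\{\rho>0\}$.

\smallskip\noindent\textit{Lower bound.}
For $b=e$, the source in \eqref{eq:bn} is $e_n(F_n+P_n)/(2\mu)$, by
\eqref{eq:e-identities}. Since $e$ decreases and $P$ increases,
\[
 \bigl(e_n-e(\ov P^{\,1/\gamma})\bigr)\bigl(P_n-\ov P\bigr)\le0 ,
\]
and the weak limit of this inequality is $\ov{eP}\le\ov e\,\ov P$. With
Lemma~\ref{lem:flux}, equation \eqref{eq:bbar} becomes
\begin{equation}\label{eq:ebar}
 \partial_t\ov e+\Div(\ov e\,u)=\frac{\ov e\,\ov F+\ov{eP}}{2\mu}
 \le\ov e\,\frac{\ov F+\ov P}{2\mu}.
\end{equation}
Apply Lemma~\ref{lem:renorm} to the pair $(\rho,\ov e)$, with
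$\mathcal O=[0,\infty)\times[0,1]$, $\phi=1$, and
\[
 \Theta_\eps(r,z)=r\log\frac{r+\eps}{z+\eps}.
\]
One computes
\[
 \partial_z\Theta_\eps=-\frac r{z+\eps}\le0,\qquad
 \Theta_\eps-r\partial_r\Theta_\eps-z\partial_z\Theta_\eps
 =r\Bigl(\frac z{z+\eps}-\frac r{r+\eps}\Bigr).
\]
In view of \eqref{eq:ebar}, and with $d=\Div u$, the lemma gives
\[
 \Bigl[\int\Theta_\eps(\rho,\ov e)\Bigr]_0^T
 \ge-\int_{Q_T}\rho\,\frac{\ov e}{\ov e+\eps}\,\frac{\ov F+\ov P}{2\mu}
  +\int_{Q_T}\rho\Bigl(\frac{\ov e}{\ov e+\eps}-\frac\rho{\rho+\eps}\Bigr)d .
\]
Let $\eps\downarrow0$. The fractions containing $\eps$ lie in $[0,1]$ and tend to
one almost everywhere on $\{\rho>0\}$. So the right side converges by dominated
convergence. On the left, $\rho\log(\rho+\eps)$ converges in $L^1$, while
$-\rho\log(\ov e+\eps)$ converges monotonically. Since $\ov e(0)=e(\rho_0)$, we
arrive at
\begin{equation}\label{eq:lower}
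 2\mu\int\Theta(\rho,\ov e)(T)\ge I_0-\int_{Q_T}\bigl(\rho\ov F+\rho\ov P\bigr).
\end{equation}

\smallskip\noindent\textit{Conclusion.}
The flux cancels between \eqref{eq:upper} and \eqref{eq:lower}, which leaves
$\int_{Q_T}(\ov{\rho P}-\rho\ov P)\le0$. Because
$|r-r'|^{\gamma+1}\le(r-r')(P(r)-P(r'))$ for $r,r'\ge0$,
\[
 \limsup_{n\to\infty}\int_{Q_T}|\rho_n-\rho|^{\gamma+1}
 \le\lim_{n\to\infty}\int_{Q_T}(\rho_n-\rho)(P_n-P(\rho))
 =\int_{Q_T}\bigl(\ov{\rho P}-\rho\ov P\bigr)\le0 .
\]
Interpolation with \eqref{eq:bounds} gives every finite exponent.
\end{proof}

\section{Passage to the limit and proof of the main theorem}\label{sec:limit}

By a diagonal argument, a single subsequence has the properties of
Section~\ref{sec:compact} for every $T$. We verify the assertions of
Theorem~\ref{thm:main} for its limit.

\subsection{The equations and time continuity}
Proposition~\ref{prop:strong} and the weak convergence of $d_n$ give
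\begin{equation}\label{eq:identify}
 \ov F=a(\rho)d-P(\rho),\qquad
 \rho_n^{\beta/2}d_n\weakto\rho^{\beta/2}d\quad\text{in }L^2(Q_T).
\end{equation}
For $\varphi\in C_c^\infty([0,T)\times\TT;\RR^2)$, equations \eqref{eq:a2} and
\eqref{eq:conservative} read
\begin{multline*}
 \int_{Q_T}\Bigl[m_n\cdot J_n\varphi_t
   +\bigl(m_n\otimes u_n-\M(H_n)\bigr):\nabla J_n\varphi
   -F_n\Div\varphi-\mu\omega_n\Curl\varphi\Bigr]\\
 +\int m_n(0)\cdot J_n\varphi(0)=0 .
\end{multline*}
Since $J_n\varphi\to\varphi$ in $C^1$, we may pass to the limit using
\eqref{eq:products}, \eqref{eq:identify}, and the strong convergence of $H_n$. The
result is the momentum equation of \eqref{eq:system} with its initial value. The
induction equation and $\Div H=0$ follow in the same way.

The continuity equation is in \eqref{eq:products}. Lemma~\ref{lem:renorm} with
$z=\rho$ gives its weak form up to $t=0$, the renormalized form
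\eqref{eq:renormalized}, and $\rho\in C([0,T];L^p)$. By \eqref{eq:bounds},
$H\in L^\infty L^p\cap L^2H^1$ and $H\otimes u\in L^2(Q_T)$. Hence
$\partial_tH\in L^2H^{-1}$, and so $H\in C([0,T];L^2)$. The weak continuity of
$m$ comes from Lemma~\ref{lem:time}. The only part of \eqref{eq:regularity} still
missing is $\sqrt\rho\,u\in L^\infty L^2$, which follows from the energy
inequality below.

\subsection{The energy inequalities}
The data \eqref{eq:approx-data} converge in every finite $L^p$, so
$E_n(0)\to E(0)$. Convexity and \eqref{eq:limits} give
$E(t)\le\liminf_nE_n(t)$ for every $t$. On the other hand, the product rule of
Lemma~\ref{lem:time} shows that
\[
 \int_{Q_T}\rho_n|w_n|^2=\int_{Q_T}m_n\cdot w_n\to\int_{Q_T}m\cdot u
 =\int_{Q_T}\rho|u|^2 .
\]
As $\rho_n$ and $H_n$ converge strongly, $\int_0^TE_n\to\int_0^TE$. By Fatou's
lemma, the set
\[
 S=\{s>0:\liminf_nE_n(s)=E(s)\}
\]
therefore has full measure. The dissipation is weakly lower semicontinuous, by
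\eqref{eq:identify}. For $s\in S\cup\{0\}$ and $t\ge s$, the identity
\eqref{eq:energy} now gives
\[
 E(t)+\int_s^t\mathfrak d
 \le\liminf_n\Bigl(E_n(t)+\int_s^t\mathfrak d_n\Bigr)
 =\liminf_nE_n(s)=E(s).
\]
This is \eqref{eq:energy-start}, and it includes Definition~\ref{def:weak}(iii).

\subsection{The initial trace}
The energy is convex in $(\rho,m,H)$, and this triple is weakly continuous in
time. So $E$ is lower semicontinuous. Together with $E(t)\le E(0)$, this gives
$E(t)\to E(0)$ as $t\downarrow0$.

Let $v(t)=m(t)/\sqrt{\rho(t)}$ and $v_0=\sqrt{\rho_0}\,u_0$. Since $E(t)$ is
finite, $m(t)$ vanishes where $\rho(t)$ does, and thus $m(t)=\sqrt{\rho(t)}\,v(t)$.
The pressure and magnetic energies are continuous in time, so
$\norm{v(t)}_2\to\norm{v_0}_2$. Also $u_0\in L^4$ and
$\sqrt{\rho(t)}\to\sqrt{\rho_0}$ in $L^4$, whence
\[
 \int v(t)\cdot v_0=\int m(t)\cdot u_0
   +\int v(t)\cdot u_0\bigl(\sqrt{\rho_0}-\sqrt{\rho(t)}\bigr)
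 \to\norm{v_0}_2^2 .
\]
Expanding $\norm{v(t)-v_0}_2^2$ proves \eqref{eq:trace}. The proof of
Theorem~\ref{thm:main} is complete.\qed

\section{Scope and remaining questions}\label{sec:scope}

Theorem~\ref{thm:main} contains every assertion of \cite[Theorem~1.2]{LLS}, for
the larger data class \eqref{eq:data}. That paper also proves weak--strong
uniqueness and a strong-existence theorem for large background densities. These
are separate results, and we have not addressed them.

The pointwise density bounds of Section~\ref{sec:fixed} deteriorate as
$n\to\infty$. We therefore obtain no such bound for the limit, and no energy
equality. The strict inequality $\beta>1$ is needed only for the density moments
in Proposition~\ref{prop:uniform}. It would be interesting to know whether the
endpoint estimates of \cite{FHL} can be combined with the present scheme to treat
$\beta=1$.

\end{document}
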